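# Bounded remainder sets on adelic tori and compact groups: classification by cancellation of the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furno, Haynes and Koivusalo determined the volumes of bounded remainder sets for rotations of the adelic torus. We determine the sets themselves. For a minimal rotation of any compact metrizable abelian group, a set with null boundary has bounded remainder if and only if its boundary cancels along every orbit. On adelic tori of every dimension, including ordinary tori, this gives explicit classifications of the semialgebraic and the convex bounded remainder sets. We also show that every measurable adelic bounded remainder set of positive volume is a finite rearrangement of one box. Finally, we answer a question of Grepstad and Lev. Their Hadwiger-type invariants are complete for the group $\mathbb Z^d+\mathbb Z\alpha$, but for each $d\ge2$ they are incomplete for some dense group of rank $d+2$.

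## 1. Introduction

### 1.1 Setting

Let $G$ be a compact metrizable abelian group with Haar probability measure. Let $Tx=x+\alpha$ be a rotation with dense orbits, so that $T$ is minimal and uniquely ergodic. Define $S_nf$, for $n\in\mathbb Z$, by $S_0f=0$ and $S_{n+1}f-S_nf=f\circ T^n$. A bounded measurable function $f$ has *bounded remainder* if
$$\sup_{n\ge1}\Big\|S_nf-n\int f\Big\|_{L^\infty}<\infty .$$

Our main examples are the adelic tori. Fix $d\ge1$ and a set $Q$ of primes, possibly empty. Let $K$ be the restricted product of the groups $\mathbb Q_p^d$, $p\in Q$, and put
$$E=\mathbb R^d\times K,\qquad \Lambda=\mathbb Z[1/p:p\in Q]^d,\qquad X=E/\Lambda ,$$
with $\Lambda$ embedded diagonally. We write $y=(y_\infty,y_K)$ and give $[0,1)^d\times\prod_p\mathbb Z_p^d$ measure one. The empty set $Q$ gives $X=\mathbb T^d$, and the set of all primes gives $X=\mathbb A^d/\mathbb Q^d$.

Fix $\alpha\in E$ such that $1$ and the coordinates of $\alpha_\infty$ are rationally independent. This is equivalent to minimality of the rotation of $X$ [DFH]. Put
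$$\Gamma=\Lambda\oplus\mathbb Z\alpha .$$
The map $\gamma\mapsto\gamma_\infty$ is injective on $\Gamma$.

A bounded (that is, relatively compact) measurable set $A\subset E$ is a *bounded remainder set* (BRS) if $\chi_A=\sum_{\lambda\in\Lambda}1_A(\cdot+\lambda)$ has bounded remainder on $X$. We identify functions on $X$ with $\Lambda$-periodic functions on $E$.

### 1.2 Previous results

On the circle, an interval is a BRS exactly when its length lies in $\mathbb Z+\mathbb Z\alpha$ (Hecke, Ostrowski, Kesten [Ke]). Oren [Or] proved that a step function has bounded remainder exactly when its jumps sum to zero along each orbit.

On adelic tori, Furno, Haynes and Koivusalo [FHK] (for $d=1$) and Das, Furno and Haynes [DFH] (for all $d$) showed that the volumes of BRS's form the set
$$\mathcal V=\{v\ge0:\ e^{2\pi iv}=\psi(\alpha)\text{ for some character }\psi\text{ of }X\}.$$
They constructed geometric examples of every such volume. The description of the volumes also follows from Halász [Ha]. These results do not decide whether a given set with volume in $\mathcal V$ is a BRS.

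On $\mathbb T^d$, Grepstad and Lev [GL] proved the following.

- Riemann measurable BRS's of equal volume are $\Gamma$-equidecomposable. Etkind, Grepstad, Kolountzakis and Lev [EGKL] recently extended this to measurable BRS's.
- The vanishing of certain Hadwiger-type invariants is *necessary* for a polytope to be a BRS.
- A convex polytope that is a BRS is centrally symmetric and has centrally symmetric facets [GL, Theorem 4].

They also characterized the bounded remainder convex polygons, and the bounded remainder convex polyhedra in $\mathbb R^3$ with vertices in $\Gamma$.

In [GL, §7.1] they asked whether the Hadwiger-type invariants of a proper subgroup of $\mathbb R^d$ are complete. Lev and Liu [LL] proved this for lattices and recorded the general case as open.

### 1.3 New results

Call a function *flat at $x$* if it is almost everywhere constant on some neighbourhood of $x$. Let $\partial f$ be the closed set of points where $f$ is not flat. Call $f$ *regular* if it is bounded, measurable and integer-valued, and $\partial f$ is null. The indicator of any set with null boundary is regular.

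Write $f_{m,n}=\sum_{k=-m}^{n}f\circ T^k$ and
$$\rho_L(x)=L^{-2}\,\#\{(m,n):0\le m,n<L,\ f_{m,n}\text{ is flat at }x\}.$$

**Theorem 1 (all compact groups).** *For a regular function $f$ on $G$, the following are equivalent.*

*(a) $f$ has bounded remainder.*

*(b) There is a nonempty open set $U$ such that, for each $n\ge1$, $S_nf$ is flat at every point of $U\cap T^{-n}U$.*

*(c) $\rho_L(x)\to1$ as $L\to\infty$, for every $x\in G$.*

*(d) For every $x\in G$ there is an $L$ with $\rho_L(x)\ge4/5$.*

Conditions (b)–(d) involve neither the volume nor any estimate of discrepancy. If every orbit meets $\partial f$ finitely often, (c) says that the finite sum $\sum_{k:\,T^kx\in\partial f}f\circ T^k$ is flat at $x$, for every $x$. On the circle this gives Kesten's theorem and the integer-valued case of Oren's.

Call $A\subset E$ *semialgebraic* if it is a finite union of sets $Y\times B$, with $Y\subset\mathbb R^d$ bounded and semialgebraic and $B\subset K$ compact and open. This includes all adelic boxes and polytopes. Let $\nu_A(x,z)$ be the outer unit normal at $x$ of the section $\{x':(x',z)\in A\}$, and let it be $0$ where there is no such normal. We write *$\mathcal H$-a.e.* for "for every $z\in K$ and $\mathcal H^{d-1}$-almost every $x\in\mathbb R^d$", where $\mathcal H^{d-1}$ is Hausdorff measure. For $d=1$ this means everywhere.

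**Theorem 2 (semialgebraic sets).** *A semialgebraic set $A\subset E$ is a BRS if and only if*
$$\sum_{\gamma\in\Gamma}\nu_A(y+\gamma)=0\qquad\text{for $\mathcal H$-a.e. }y. \tag{1}$$
*The sum has finitely many nonzero terms $\mathcal H$-a.e.*

**Theorem 3 (convex sets).** *Let $C\subset\mathbb R^d$ be any convex body, and let $B\subset K$ be nonempty, compact and open. Then $C\times B$ is a BRS if and only if $C$ is a polytope and each facet $F$ has a parallel facet $F'\neq F$ with*
$$\sum_{\gamma\in\Gamma}1_{F\times B}(y+\gamma)=\sum_{\gamma\in\Gamma}1_{F'\times B}(y+\gamma)\qquad\mathcal H\text{-a.e.} \tag{2}$$
*In particular, for $X=\mathbb T^d$, a convex polytope with vertices in $\Gamma$ is a BRS if and only if it and all its facets are centrally symmetric.*

The sets in Theorems 2 and 3 are pulled back from toral quotients of $X$. To my knowledge both theorems are new already on $\mathbb T^d$ for $d\ge2$. The next two results, like Theorem 1, also cover sets that come from no toral quotient.

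**Corollary 4 (adelic Kesten theorem).** *Let $d=1$, let $B\subset K$ be nonempty, compact and open, and let $h:B\to(0,\infty)$ be continuous. The set $A_h=\{(t,z):z\in B,\ 0\le t\le h(z)\}$ is a BRS if and only if there is a locally constant map $\gamma:B\to\Gamma$ such that $h(z)=\gamma(z)_\infty$ and $z\mapsto z-\gamma(z)_K$ is a bijection of $B$.*

*In particular, $[0,\ell]\times B$ is a BRS if and only if some $\gamma\in\Gamma$ satisfies $\gamma_\infty=\ell$ and $B+\gamma_K=B$.*

For a positive unit $q$ of $\mathbb Z[1/p:p\in Q]$, put
$$K_q=q\prod_{p\in Q}\mathbb Z_p^d,\qquad \Gamma_q=\{\gamma\in\Gamma:\gamma_K\in K_q\}.$$
A *standard box* is a set $P\times K_q$, where $P$ is a nondegenerate parallelepiped spanned by the real components of $d$ elements of $\Gamma_q$. Two sets are *$\Gamma$-equidecomposable* if, up to null sets, one can be cut into finitely many measurable pieces whose translates by elements of $\Gamma$ partition the other.

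**Theorem 5 (measurable sets).** *The volumes of standard boxes are exactly the positive elements of $\mathcal V$. A bounded measurable set $A\subset E$ of positive measure is a BRS if and only if it is $\Gamma$-equidecomposable with a standard box. Any standard box of the same volume can then be used.*

This contains the volume theorems of [FHK] and [DFH]. Its case $Q=\emptyset$ is due to [GL] and [EGKL].

The invariants $H_\Phi$ in the last theorem are defined in Section 6. There a polytope is a finite union of $d$-dimensional simplices.

**Theorem 6 (Hadwiger invariants).** *Let $Q=\emptyset$, so that $\Gamma=\mathbb Z^d+\mathbb Z\alpha$.*

*(i) A polytope is a BRS if and only if all its invariants $H_\Phi$ vanish.*

*(ii) Two polytopes of equal volume are $\Gamma$-equidecomposable with polytopal pieces if and only if all their invariants $H_\Phi$ agree.*

*(iii) For every $d\ge2$, the analogue of (ii) fails for some finitely generated dense subgroup of $\mathbb R^d$ of rank $d+2$.*

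Every finitely generated dense subgroup of rank $d+1$ is a linear image of some $\mathbb Z^d+\mathbb Z\alpha$. So the rank in (iii) is the smallest possible.

## 2. Proof of Theorem 1

We use the standard transfer function (compare [GH]). Suppose $f$ has bounded remainder, and put $D_n=S_nf-n\int f$. Then $g=-\limsup_nD_n$ is in $L^\infty$, and
$$D_n=g\circ T^n-g\quad\text{a.e.} \tag{3}$$

For $N\ge1$ let
$$U_N=\{x:T^kx\notin\partial f\text{ for }0\le k<N\}.$$
Its complement is closed and null. Condition (b) is in the spirit of the induced-map criteria of Rauzy and Ferenczi (see [Fe]).

**(a)⇒(b).** Let $M$ and $M'$ be the essential supremum and infimum of $g$. By ergodicity there is $r\ge1$ such that $g<M'+\frac14$ and $g\circ T^r>M-\frac14$ hold together on a set of positive measure. On that set $D_r>M-M'-\frac12$.

Since $D_r$ is flat at almost every point, this inequality holds a.e. on some nonempty open set $O$. Put $U=T^rO$. By (3),
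$$M-\tfrac12<g\le M\quad\text{a.e. on }U. \tag{4}$$
Hence $|S_nf-n\int f|<\frac12$ a.e. on $U\cap T^{-n}U$. As $S_nf$ is integer-valued, it is a.e. constant on this open set.

**(b)⇒(a).** We compare $f$ with its translates, a familiar device for cocycles over rotations (see [CM]).

Choose a compact set $C\subset U$ with nonempty interior. By minimality there is $N$ such that every point enters $C$ at some time in $[1,N]$. On $U\cap T^{-n}U$, the function $S_nf$ agrees a.e. with a locally constant function. The set $C\cap T^{-n}C$ is a compact subset of this open set. So there is an open neighbourhood $O$ of $0$ such that, for all $h\in O$ and $1\le n\le N$,
$$S_nf(x+h)=S_nf(x)\quad\text{for a.e. }x\in C\cap T^{-n}C .$$

Now let $n\geq 1$ be arbitrary, and cut the orbit segment of $x$ at its visits to $C$. Each stretch between consecutive visits contributes equally to $S_nf(x)$ and $S_nf(x+h)$. At most $2N$ terms remain. Thus
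$$\|S_nf(\cdot+h)-S_nf\|_\infty\le4N\|f\|_\infty\qquad(h\in O,\ n\ge1).$$

By minimality, $G=\bigcup_{0\le k<R}(O+k\alpha)$ for some $R$. Also $\|S_nf\circ T^k-S_nf\|_\infty\le2k\|f\|_\infty$. Hence the last display holds for all $h\in G$, with $4N+2R$ in place of $4N$. Integrating over $h$ gives (a).

**(b)⇒(c).** Choose $N$ such that every point enters $U$ at some time in $[0,N)$. We claim that $S_nf$ is flat at each $x\in U_N\cap T^{-n}U_N$.

For $n\le N$ every summand is flat at $x$. For $n>N$, take $0\le i,j<N$ with $T^ix\in U$ and $T^{n+j}x\in U$. Then
$$S_nf=S_if+(S_{n+j-i}f)\circ T^i-(S_jf)\circ T^n,$$
and all three terms are flat at $x$. This proves the claim.

So $f_{m,n}$ is flat at a point $x$ whenever $T^{-m}x$ and $T^{n+1}x$ lie in $U_N$. By unique ergodicity, every forward or backward orbit visits the closed null set $G\setminus U_N$ with density zero. This gives (c).

**(c)⇒(d)** is immediate.

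**(d)⇒(b).** We use a discrete form of the nested-interval argument for exceptional points in Lebesgue's density theorem (see [Sz]).

The sets $\{\rho_L\ge4/5\}$ are open and cover $G$. So there is $N=2^r\ge2$ such that every point satisfies $\rho_L\ge4/5$ for some $L\le N$. We show that (b) holds with $U=U_N$.

Suppose instead that $x\in U_N\cap T^{-n}U_N$ and $S_nf$ is not flat at $x$. Colour $k\in\mathbb Z$ white if $S_kf$ is flat at $x$, and black otherwise. Then $0,\dots,N$ are white and $n,\dots,n+N$ are black. If $a$ and $b$ have different colours, then $S_bf-S_af$ is not flat at $x$.

Call an interval of integers *balanced* if exactly half its points are white. Sliding an interval by one step changes its number of white points by at most one. Sliding from $[0,N)$ to $[n,n+N)$ therefore produces a balanced interval $I_r$ with $2^r$ points.

Suppose $I_j$ is balanced and has $2^j$ points, with $j\ge2$. One of its halves has at least $2^{j-2}$ white points, and the other has at most that many. Sliding between them produces a balanced interval $I_{j-1}\subset I_j$ with $2^{j-1}$ points. We end with $I_1=\{k,k+1\}$.

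Fix $L\le N$. Let $p_-$ and $p_+$ be the proportions of white points in $[k-L+1,k]$ and $[k+1,k+L]$. Let $j$ be the largest integer with $2^j\le L+1$, so that $1\le j\le r$. Then $I_j\subset[k-L+1,k+L]$, and $I_j$ has $2^{j-1}>L/4$ points of each colour. Thus $\tau=p_-+p_+$ lies in $[\frac14,\frac74]$.

Since $f_{a,b}\circ T^k=S_{k+b+1}f-S_{k-a}f$, we obtain
$$1-\rho_L(T^kx)\ge p_-(1-p_+)+p_+(1-p_-)\ge\tau-\frac{\tau^2}{2}\ge\frac7{32}>\frac15 .$$
This holds for all $L\le N$, contradicting the choice of $N$. ∎

We record two consequences.

**Lemma 7.** *Let $f$ be integer-valued and have bounded remainder.*

*(i) If $f$ is regular, there is $N$ with the following property. For every $x\in G$ and every integer $L\ge0$, there are $m,n\in[L,L+N]$ such that $f_{m,n}$ is flat at $x$.*

*(ii) If $\int f=0$, then $f=g\circ T-g$ a.e. for a bounded integer-valued $g$. If $f$ is also regular, one can take $g=-\max_{0\le n<N}S_nf$ for some $N$.*

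*Proof.* When $f$ is regular, take $U$ as in (4), and take $N$ such that any $N$ consecutive points of an orbit include a point of $U$.

For (i), choose $m,n$ with $T^{-m}x\in U$ and $T^{n+1}x\in U$.

For (ii), by (3) the function $g\bmod1$ is invariant, hence a.e. constant. After adding a constant, $g$ is integer-valued with essential supremum $0$. If $f$ is regular, (4) gives $g=0$ a.e. on $U$. Therefore
$$\max_{0\le n<N}S_nf=\max_{0\le n<N}g\circ T^n-g=-g\quad\text{a.e.}\qquad∎$$

## 3. Proof of Theorem 2

### 3.1 Discreteness along subspaces

The groups $K_q$ form a neighbourhood basis of $0$ in $K$, and every compact subset of $K$ lies in one of them. Every coset of $K_q$ contains some $\lambda_K$ with $\lambda\in\Lambda$. Moreover $\lambda_K\in K_q$ exactly when $\lambda\in q\mathbb Z^d$. Choosing $\beta\in\alpha+\Lambda$ with $\beta_K\in K_q$, we get
$$\Gamma_q=q\mathbb Z^d\oplus\mathbb Z\beta. \tag{5}$$
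By Kronecker's theorem, $\Gamma_q$ projects isomorphically onto a dense subgroup of $\mathbb R^d$ of rank $d+1$.

**Lemma 8.** *Let $W$ be a proper linear subspace of $\mathbb R^d$.*

*(i) Let $\Delta\subset\mathbb R^d$ be a finitely generated group of rank at least $d$. Suppose that any $d$ rationally independent elements of $\Delta$ are independent over $\mathbb R$. Then $\Delta\cap W$ is discrete.*

*(ii) The group $\{\gamma\in\Gamma:\gamma_\infty\in W\}$ meets every compact subset of $E$ in a finite set.*

*Proof.* (i) The group $\Delta\cap W$ has rank less than $d$. A $\mathbb Z$-basis of it extends to $d$ rationally independent elements of $\Delta$, so it is independent over $\mathbb R$.

(ii) It suffices to apply (i) to the projection $\Delta$ of each $\Gamma_q$. Suppose that $d$ rationally independent elements of $\Delta$ lay in a linear hyperplane $W'$. The image of $\Delta$ in $\mathbb R^d/W'\cong\mathbb R$ would be finitely generated of rank at most one, hence cyclic. This contradicts density. ∎

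### 3.2 Normals

We use the following standard facts; see [AFP, Chapters 2–3] and [BCR]. A bounded set $Y\subset\mathbb R^d$ that is semialgebraic or convex has $\mathcal H^{d-1}(\partial Y)<\infty$. Its distributional gradient is
$$\nabla1_Y=-\nu_Y\,\mathcal H^{d-1},$$
where $\nu_Y$ is the outer unit normal on the reduced boundary and is $0$ elsewhere. For two such sets, $\nu_Y=\pm\nu_{Y'}$ at $\mathcal H^{d-1}$-almost every point where both are nonzero.

Consider a finite sum $u=\sum_ic_i1_{Y_i\times B_i}$, with $c_i\in\mathbb Z$, with $Y_i$ as above, and with $B_i$ compact and open. Put
$$\nu_u(x,z)=\sum_ic_i\nu_{Y_i}(x)1_{B_i}(z),\qquad f=\sum_{\lambda\in\Lambda}u(\cdot+\lambda),\qquad \eta=\sum_{\lambda\in\Lambda}\nu_u(\cdot+\lambda).$$
Let $Z\subset X$ be the image of $\bigcup_i\partial Y_i\times B_i$. It is compact and null. Off $Z$, the function $f$ is flat and $\eta=0$. In particular $f$ is regular.

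The function $f$ and all its translates are invariant under one group $K_q$. So a finite sum of translates is flat at $(x,z)$ exactly when its section at $z$ is flat at $x$. A function on an open subset of $\mathbb R^d$ is flat everywhere exactly when its distributional gradient vanishes. Hence, for every open $O\subset E$,
$$f_{m,n}\text{ is flat throughout }O\iff\sum_{k=-m}^n\eta(y+k\alpha)=0\ \text{ for $\mathcal H$-a.e. }y\in O. \tag{6}$$

Apply (6) to the open set on which $f_{m,n}$ is flat, for each of the countably many pairs $(m,n)$. With Lemma 7(i), this shows the following. If $f$ has bounded remainder, there is $N$ such that for $\mathcal H$-a.e. $y$ and every integer $L\ge0$,
$$\sum_{k=-m}^n\eta(y+k\alpha)=0\quad\text{for some }m,n\in[L,L+N]. \tag{7}$$

### 3.3 The proof

Assume now that all $Y_i$ are semialgebraic. We prove that $f$ has bounded remainder if and only if (1) holds for $\nu_u$. Theorem 2 is the case $u=1_A$. The general case is needed in Section 6.

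**Step 1: only finitely many translations make the boundary overlap itself.** The set $\bigcup_i\partial Y_i$ has dimension less than $d$. So it lies in the union of the zero sets of finitely many irreducible real polynomials $P_1,\dots,P_r$.

If $P_i$ and $P_j(\cdot+v)$ are not proportional, they are coprime. Their common zeros then have dimension at most $d-2$ and form an $\mathcal H^{d-1}$-null set.

Suppose that $P_j(\cdot+v)$ and $P_j(\cdot+v')$ are both proportional to $P_i$, and put $w=v-v'$. Comparing terms of top degree gives $P_j(\cdot+w)=P_j$. A periodic polynomial in one variable is constant, so $w$ lies in the proper subspace $W_j=\{w:\langle w,\nabla P_j\rangle\equiv0\}$.

Now consider those $\gamma\in\Gamma$ for which the set
$$\{y:\nu_u(y)\ne0\text{ and }\nu_u(y+\gamma)\ne0\}$$
is not $\mathcal H$-null. By the above, they lie in finitely many cosets of the groups $\{\gamma:\gamma_\infty\in W_j\}$. They also lie in a compact set. By Lemma 8(ii) they form a finite set $\Theta$.

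Discard countably many null sets. Then, for $\mathcal H$-a.e. $y$, any two elements of $\{\gamma:\nu_u(y+\gamma)\ne0\}$ differ by an element of $\Theta$. So the sum in (1) is finite and equals $\sum_{k\in\mathbb Z}\eta(y+k\alpha)$. Moreover, there is a constant $N_0$ such that
$$\Sigma(y)=\{k:\eta(y+k\alpha)\ne0\}$$
has diameter at most $N_0$ for $\mathcal H$-a.e. $y$.

**Step 2: necessity.** Apply (7) with $L$ so large that $\Sigma(y)\subset[-L,L]$.

**Step 3: sufficiency.** Assume (1), and put
$$U=\{y\in X:y+k\alpha\notin Z\text{ for }0\le k\le N_0\}.$$
This is a nonempty open set. If $y$ lies over $U\cap T^{-n}U$, then $\Sigma(y)$ avoids both $[0,N_0]$ and $[n,n+N_0]$.

For $\mathcal H$-a.e. such $y$, the set $\Sigma(y)$ is therefore either contained in $[0,n)$ or disjoint from it. In both cases $\sum_{k=0}^{n-1}\eta(y+k\alpha)=0$, in the first case by (1). By (6), $S_nf$ is flat throughout $U\cap T^{-n}U$. So condition (b) of Theorem 1 holds. ∎

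## 4. Convex sets and the adelic Kesten theorem

**Proof of Theorem 3.** Suppose that $A=C\times B$ is a BRS. We first show that $C$ is a polytope, adapting the classical argument for convex tiles.

Fix $z\in B$, and apply (7) with $L=0$ at $y=(x,z)$. For $\mathcal H^{d-1}$-almost every $x\in\partial C$, we get a vanishing sum of normals, one of which is the unit vector $\nu_C(x)$. Hence some $\gamma=k\alpha+\lambda\in A-A$, with $|k|\le N$, satisfies
$$\langle\nu_C(x+\gamma_\infty),\nu_C(x)\rangle<0 .$$
These $\gamma$ lie in a fixed finite set $\Theta$, since $\Lambda$ is discrete.

The normals of $C$ and $C-\gamma_\infty$ are parallel almost everywhere on their common boundary. So, for almost every $x\in\partial C$, there is $\gamma\in\Theta$ with $\nu_C(x+\gamma_\infty)=-\nu_C(x)$. The convex bodies $C$ and $C-\gamma_\infty$ then both contain $x$ and have disjoint interiors.

For each $\gamma\in\Theta$ such that these two bodies meet and have disjoint interiors, fix one hyperplane separating them. It supports $C$ and contains their intersection. These finitely many hyperplanes cover almost all of $\partial C$. Their union is closed, and nonempty relatively open subsets of $\partial C$ have positive measure, so they cover all of $\partial C$. Thus $C$ is the intersection of the corresponding half-spaces, and it is a polytope.

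Now let $C$ be any convex polytope, so that Theorem 2 applies. Translates of nonparallel facets meet in null sets. So for $\mathcal H$-a.e. $y$, all facets contributing to (1) are parallel.

Condition (1) therefore splits into one condition for each direction. In the direction of a facet $F$ there is at most one other facet $F'$, and its normal is opposite. The condition is thus (2), with right side $0$ if $F'$ does not exist. The left side of (2) is positive on $F\times B$, so the condition forces $F'$ to exist. This proves the criterion.

Note that (2) holds whenever
$$F'\times B=(F\times B)+\gamma\quad\text{for some }\gamma\in\Gamma. \tag{8}$$

For the last assertion, necessity is [GL, Theorem 4], quoted in §1.2. Conversely, if $C$ and its facets are centrally symmetric, then $F'$ is a translate of $F$. The translation vector is a difference of two vertices, so it lies in $\Gamma$ and (8) holds. ∎

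**Proof of Corollary 4.** The function $f=\chi_{A_h}$ is regular. Suppose that it has bounded remainder. Fix $z\in B$ and put $y=(h(z),z)$. By Lemma 7(i), some $f_{m,n}$ with $0\le m,n\le N$ is flat at $y$.

Near $y$, this function is a finite sum of terms $1_{A_h}(\cdot+\gamma)$, including the term $\gamma=0$. Suppose that none of the points $y+\gamma$ lies in $\{0\}\times B$. Then every term is nonincreasing in $t$ near $y$. The term $\gamma=0$ drops from $1$ to $0$ on every nearby real line, because $h$ is continuous. This contradicts flatness.

So $h(z)=-\gamma_\infty$ for some $\gamma=k\alpha+\lambda\in A_h-A_h$ with $|k|\le N$. Hence $h$ takes finitely many values and is locally constant.

When $h$ is locally constant, $A_h$ is semialgebraic. Condition (1) then says that every coset of $\Gamma$ contains equally many top points $(h(z),z)$ and bottom points $(0,z')$. A coset contains at most one bottom point, because $\gamma\mapsto\gamma_\infty$ is injective. So (1) holds exactly when each top point has the form $(0,z')+\gamma(z)$ with $z'\in B$, and each $z'\in B$ occurs exactly once. This is the stated condition. ∎

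## 5. Proof of Theorem 5

We number the visits to two sets along each orbit and match equal numbers, as in [EGKL]. The transfer function lets us align the two numberings canonically, so no measurable Hall theorem is needed.

**Lemma 9.** *Let $A,A'\subset E$ be bounded and measurable, and put $a=\chi_A$ and $a'=\chi_{A'}$. Suppose that $a-a'=g\circ T-g$ a.e., with $g$ bounded, measurable and integer-valued. Suppose also that $S_Na'\ge1$ a.e. for some $N$.*

*Order $\Lambda$ lexicographically, and put*
$$i(y)=\sum_{\lambda<0}1_A(y+\lambda),\qquad i'(y)=\sum_{\lambda<0}1_{A'}(y+\lambda).$$
*Then $A$ and $A'$ are $\Gamma$-equidecomposable. The piece moved by $\gamma=n\alpha+\lambda$ is*
$$A_\gamma=\{y\in A\cap(A'-\gamma):\ g(y)+i(y)=S_na'(y)+i'(y+\gamma)\}. \tag{9}$$

*Proof.* Work on a $\Gamma$-invariant conull set where the hypotheses hold pointwise. Fix a base point $y$. For $w=y+n\alpha+\lambda$ define labels
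$$\ell(w)=g(y)+S_na(y)+i(w)\quad(w\in A),\qquad \ell'(w)=S_na'(y)+i'(w)\quad(w\in A').$$

The function $i$ numbers the $a(y+n\alpha)$ points of $A\cap(y+n\alpha+\Lambda)$ consecutively from $0$, and $i'$ does the same for $A'$. Both $S_na(y)$ and $S_na'(y)$ tend to $\pm\infty$ as $n\to\pm\infty$. Thus $\ell$ and $\ell'$ are bijections from $A\cap(y+\Gamma)$ and $A'\cap(y+\Gamma)$ onto $\mathbb Z$. Match points with equal labels.

We have $\ell(w)=S_na'(y)+g(w)+i(w)$. So moving the base point within its coset changes $\ell$ and $\ell'$ by the same constant, and does not change the matching. Taking $y\in A$ itself as base point shows that $y$ is matched with $y+\gamma$ exactly when $y\in A_\gamma$.

The sets $A_\gamma$ are measurable. On $A_\gamma$, the quantity $|S_na'|$ is bounded by a constant independent of $\gamma$. Since $S_Na'\ge1$, this bounds $|n|$. Also $\gamma\in A'-A$. So only finitely many pieces occur. ∎

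**Proof of Theorem 5.** A standard box satisfies (8), so it is a BRS.

If $A$ is a BRS, then by (3) the function $e^{-2\pi ig}$ is an eigenfunction of $T$ with eigenvalue $e^{2\pi i|A|}$. Hence $|A|\in\mathcal V$. This is the classical argument of [FKS].

Conversely, let $v>0$ and $e^{2\pi iv}=\psi(\alpha)$. Viewed as a character of $E$, $\psi$ is trivial on $\Lambda$ and on some $K_q$. So on $\mathbb R^d\times K_q$ it equals $e^{2\pi i\langle n,x\rangle/q}$ for some $n\in\mathbb Z^d$. With $\beta$ as in (5), we get
$$v=n_0+\langle n,\beta_\infty\rangle/q\quad\text{for some }n_0\in\mathbb Z .$$

Every integer vector $(n_0,n)$ is the vector of signed maximal minors of an integer $d\times(d+1)$ matrix. To see this, use $SL_{d+1}(\mathbb Z)$ to reduce to a multiple of a coordinate vector. By (5), the rows of this matrix define $d$ elements of $\Gamma_q$. By the Cauchy–Binet formula, their real components span a parallelepiped $P$ of volume $q^dv$. Since $K_q$ has measure $q^{-d}$, the standard box $P\times K_q$ has volume $v$.

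Now let $A$ be a BRS and $A'$ a standard box of the same volume. Lemma 7(ii) applies to $\chi_A-\chi_{A'}$. By minimality, $S_N\chi_{A'}\ge1$ for some $N$. Lemma 9 gives the equidecomposition.

Finally, suppose that $A$ is $\Gamma$-equidecomposable with a standard box $A'$. Then $\chi_A-\chi_{A'}$ is a finite sum of functions $\varphi-\varphi\circ T^k$ with $\varphi$ bounded. These have bounded Birkhoff sums, so $A$ is a BRS. ∎

## 6. Proof of Theorem 6

Here $Q=\emptyset$. A *polytopal function* on an affine space is a finite integer combination of indicators of full-dimensional simplices, taken modulo null sets.

For $0\le k\le d-1$, a *$k$-flag* $\Phi$ is a chain of affine subspaces
$$V_k\subset V_{k+1}\subset\dots\subset V_d=\mathbb R^d,\qquad\dim V_j=j,$$
with a chosen positive side of each $V_j$ in $V_{j+1}$.

The *jump* across $V_j$ of a polytopal function on $V_{j+1}$ is its limit from the positive side minus its limit from the negative side. It is a polytopal function on $V_j$. Starting from a polytopal function $u$ on $\mathbb R^d$ and taking successive jumps, we obtain a function $\partial_\Phi u$ on $V_k$. It is nonzero for only finitely many $\Phi$. Define
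$$\omega_\Phi(u)=\int_{V_k}\partial_\Phi u\,d\mathcal H^k,\qquad H_\Phi(u)=\sum_\Psi\omega_\Psi(u),$$
where $\Psi$ runs over the distinct $\Gamma$-translates of $\Phi$.

For a simplex with a chain of $j$-dimensional faces lying in the $V_j$, the number $\omega_\Phi$ is the signed volume of the $k$-face. For other simplices it is $0$. So $H_\Phi(1_A)$ is the invariant of [GL]. It is additive and invariant under translation by $\Gamma$. The same definition applies to any group of translations.

The induction in the next lemma is modelled on the lattice case [LL]. Lemma 8 makes it available for the dense group $\Gamma$.

**Lemma 10.** *For a polytopal function $u$ on $\mathbb R^d$, condition (1) holds for $\nu_u$ if and only if $H_\Phi(u)=0$ for all flags $\Phi$.*

*Proof.* For a $k$-flag $\Phi$, put
$$u_\Phi(x)=\sum_{\gamma\in\Gamma}(\partial_{\Phi+\gamma}u)(x+\gamma),\qquad x\in V_k .$$
The stabilizer of $\Phi$ is $L=\Gamma\cap(V_k-V_k)$, which is discrete by Lemma 8. Only finitely many cosets of $L$ contribute to the sum. Hence $u_\Phi=\sum_{\ell\in L}w(\cdot+\ell)$, where $w$ is a polytopal function on $V_k$ with integral $H_\Phi(u)$. In particular the sum is locally finite. This has two consequences.

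- $u_\Phi$ is integrable over $V_k/L$, with integral $H_\Phi(u)$.
- If $\Phi'$ is obtained by adjoining $V_{k-1}$ to $\Phi$, then the jump of $u_\Phi$ across $V_{k-1}$ is $u_{\Phi'}$.

The sum in (1) is supported on countably many hyperplanes. On a hyperplane with positive unit normal $e$, viewed as a $(d-1)$-flag $\Phi$, it equals $-u_\Phi e$ almost everywhere. So (1) says that $u_\Phi=0$ for all $(d-1)$-flags. If this holds, taking jumps gives $u_\Phi=0$ for all flags, and so every $H_\Phi(u)$ vanishes.

Conversely, suppose that every $H_\Phi(u)$ vanishes. We show that $u_\Phi=0$ by induction on $k$. For $k=0$ we have $u_\Phi=H_\Phi(u)=0$. For $k\ge1$, the induction hypothesis says that $u_\Phi$ has no jumps, so it is a.e. constant. It is integrable over $V_k/L$ with integral zero, so the constant is zero. The case $k=d-1$ gives (1). ∎

**Proof of (i).** Combine Lemma 10 with Theorem 2. ∎

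**Proof of (ii).** Necessity follows from the additivity and invariance of $H_\Phi$.

Conversely, suppose that $A$ and $A'$ have equal volumes and equal invariants. Apply Lemma 10 and §3.3 to $u=1_A-1_{A'}$. They show that $f=\chi_A-\chi_{A'}$ has bounded remainder. It also has mean zero.

Since $A'$ has interior points, minimality gives $S_{N'}\chi_{A'}\ge1$ for some $N'$. Apply Lemma 9 with the function $g=-\max_{0\le n<N}S_nf$ of Lemma 7(ii). Each piece (9) is then a Boolean combination of finitely many translates of $A$ and $A'$. So it is a polytope up to a null set. ∎

(The last step, from bounded remainder of $f$ to polytopal pieces, also follows from the methods of [GL] and [EGKL].)

**Proof of (iii).** Choose $s,t\in\mathbb R^d$ with
$$s_1t_2-s_2t_1=1,$$
such that the $2d-1$ coordinates other than $t_2$ are algebraically independent over $\mathbb Q$. Let $e_1,\dots,e_d$ be the standard basis. The group $\Delta=\mathbb Z^d+\mathbb Zs+\mathbb Zt$ is dense, and $e_1,\dots,e_d,s,t$ is a $\mathbb Z$-basis of it.

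Let $A$ be the unit cube, and let $A'$ be the parallelepiped spanned by $s,t,e_3,\dots,e_d$. Both have volume $1$. In both, opposite facets are $\Delta$-translates with opposite normals. Their contributions to each $H_\Phi$ cancel, so all Hadwiger invariants of $A$ and $A'$ with respect to $\Delta$ vanish. We construct another additive invariant that separates $A$ from $A'$.

*Step 1: $\Delta$ meets every linear hyperplane in a discrete group.* Consider the $\mathbb Q$-linear map
$$\det:\textstyle\bigwedge^d_{\mathbb Q}(\Delta\otimes\mathbb Q)\to\mathbb R .$$
Up to sign, its values on the natural basis are $1$, $s_i$, $t_i$ and $s_it_j-s_jt_i$ for $i<j$.

The polynomial relations over $\mathbb Q$ among the coordinates of $s$ and $t$ form a prime ideal of height one. It is therefore generated by the irreducible relation $s_1t_2-s_2t_1-1$. Every relation of degree at most two is a scalar multiple of this one. Hence the kernel of $\det$ is spanned by
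$$\kappa=(s\wedge t-e_1\wedge e_2)\wedge e_3\wedge\dots\wedge e_d .$$

The vectors $w$ with $w\wedge\kappa=0$ form the span of $e_3,\dots,e_d$, which has dimension $d-2$. So $\kappa$ is not a wedge of $d$ vectors. Thus any $d$ rationally independent elements of $\Delta$ have nonzero determinant, and Lemma 8(i) applies.

*Step 2: the invariant.* Let $\phi:\Delta\to\mathbb Z$ be the coefficient of $s$. We choose an affine function $\phi_V:V\to\mathbb R$ on each affine hyperplane $V$ so that
$$\phi_{V+\gamma}(x+\gamma)=\phi_V(x)+\phi(\gamma)\qquad(\gamma\in\Delta,\ x\in V). \tag{10}$$

To do this, pick one hyperplane $V$ in each $\Delta$-orbit. Its stabilizer is discrete by Step 1. So the restriction of $\phi$ to the stabilizer extends to a real linear functional on $V-V$. Let $\phi_V$ be an affine function with this linear part. Then (10) defines the functions on the rest of the orbit consistently.

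For a polytope $Y$, define the finite sum
$$J(Y)=\sum_V\int_V\phi_V\,\nu_Y\,d\mathcal H^{d-1}\in\mathbb R^d .$$
The normal $\nu_Y$ depends linearly on $1_Y$, up to $\mathcal H^{d-1}$-null sets. So $J$ is additive on polytopes with disjoint interiors. For $\gamma\in\Delta$, (10) and the divergence theorem give
$$J(Y+\gamma)=J(Y)+\phi(\gamma)\int\nu_Y\,d\mathcal H^{d-1}=J(Y).$$

Now let $Y$ be a parallelepiped spanned by $w_1,\dots,w_d\in\Delta$. Write its facets as $F_i$ and $F_i+w_i$, and let $n_i$ be the outer unit normal of $F_i+w_i$. By (10),
$$J(Y)=\sum_{i=1}^d\phi(w_i)\,\mathcal H^{d-1}(F_i)\,n_i .$$
For $A$ every term is zero. For $A'$ exactly one term is nonzero. So $J(A)\ne J(A')$, and the two polytopes are not $\Delta$-equidecomposable with polytopal pieces. ∎
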